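\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\one}{\mathbf 1}
\newcommand{\FC}{\mathcal{F}\mathcal{C}_b^\infty}
\newcommand{\FL}{\mathcal{F}\mathrm{Lip}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\med}{\operatorname{med}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\centerline{{\bf Convex extension domains for Gaussian Sobolev classes}}

\vskip .2in
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\centerline{{\bf Abstract}}
\vskip .1in

We characterize the convex sets in an infinite-dimensional Gaussian space from which all Sobolev functions extend to the whole space. The criterion is a measure density condition that does not involve the order of integrability. Thus extendability for one $p\in[1,\infty)$ implies extendability for all~$p$, by a bounded linear operator if $p>1$. The criterion holds for balls in $L^q$ with $2\le q<\infty$ and fails for the unit ball of the classical Wiener space.

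\section*{Introduction and notation}

The aim of this paper is to determine the convex sets $V$ in an infinite-dimensional space with a Gaussian measure $\gamma$ on which every first order Sobolev function is the restriction of a Sobolev function on the whole space. We show that these are exactly the sets for which
$$
\int_V|f|\,d\gamma\le C_0\int_V|f|\,T_t\one_V\,d\gamma+C_0\sqrt t\int_V|\nabla f|\,d\gamma
$$
for all smooth $f$ and all small $t$, where $T_t$ is the Ornstein--Uhlenbeck semigroup. In particular, the extension property does not depend on the order of integrability.

Our main result, Theorem~\ref{main}, is stated in Section~1. Necessity of the condition is proved in Section~2. Sufficiency is proved in Section~3 for $p>1$ and in Section~4 for $p=1$. Section~5 contains applications, the principal one being Theorem~\ref{balls} on balls without the extension property.

In $\mathbb R^d$ all bounded convex domains admit extension operators. Haj\l asz, Koskela and Tuominen \cite{HKT} proved that every extension domain $\Omega\subset\mathbb R^d$ satisfies the measure density condition $|\Omega\cap B(x,r)|\ge c|B(x,r)|$ for $x\in\Omega$, $r\le1$, and has a linear extension operator if $p>1$. The tools of this theory, namely Sobolev embeddings, Whitney cubes and doubling, depend on the dimension.

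In infinite dimensions, Hino \cite{H} proved for $p=2$ that extendable functions are dense in the Sobolev class of an $H$-convex $H$-open set. Bogachev, Pilipenko and Shaposhnikov \cite{BPS} constructed a convex set carrying Sobolev functions without extensions. They asked whether any essentially infinite-dimensional domain has the extension property, and what happens for a Hilbert ball. The ball has recently been shown to be an extension domain, see Wang, Zhang and Zhao \cite{WZZ} and Wang, Yu, Zhang, Zhang and Zhao \cite{WYZZZ}. The latter paper poses the problem of finding conditions for extendability, gives sufficient conditions in terms of boundary charts or reflections, which cover all ellipsoids, and shows that the Hilbert polydisc is not an extension domain. Our condition is both necessary and sufficient for convex sets, and it requires neither boundary regularity nor interior points. The theorem on the ball follows from it by the parallelogram law.

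Several ingredients of the proof come from other work. The averages $M_t$ below, with their evolution equation and Bochner calculus, are the Ornstein--Uhlenbeck version of operators studied by Klartag and Putterman \cite{KP} and related to Eldan's stochastic localization \cite{E}. The passage from $L^p$ to $L^1$ in Section~2 follows the idea of Ledoux's proof of Buser's inequality \cite{L}. Lemma~\ref{carleson} is a Carleson embedding proved with a Bellman function, cf.~\cite{NTV}. Section~4 starts from the semigroup approach to Gaussian isoperimetry of Bakry and Ledoux \cite{BL} and Carlen and Kerce \cite{CK}.

We work with the standard Gaussian product-measure $\gamma$ on $X=\mathbb R^\infty$. By Tsirelson's isomorphism theorem (see \cite{B}), the results apply to every centered Radon Gaussian measure with an infinite-dimensional Cameron--Martin space $H$. Here $H=l^2$, with norm $|h|$ and inner product $h\cdot k$, and $\widehat h(x)=\sum h_nx_n$. The standard Gaussian measure on $\mathbb R^n$ is $\gamma_n$. The classes $\FC$ and $\FL$ consist of the functions of finitely many coordinates that are, respectively, of class $C_b^\infty$ and bounded Lipschitzian. The gradient along $H$ is $\nabla$, and $W^{p,k}(\gamma)$ is the Sobolev class with $k$ derivatives in $L^p(\gamma)$. We write $\|\cdot\|_p$ and $\|\cdot\|_{p,V}$ for the norms in $L^p(\gamma)$ and $L^p(V,\gamma)$, and $\|\cdot\|$ and $\|\cdot\|_{op}$ for the Hilbert--Schmidt and operator norms. The letter $C$ denotes absolute constants, while $C_p$, $C_{j,q}$, etc.\ depend only on the indicated parameters.

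The Ornstein--Uhlenbeck semigroup, whose generator is denoted by $L$, is
$$
T_tg(y)=\int g(e^{-t}y+r_tz)\,\gamma(dz),\qquad r_t=\sqrt{1-e^{-2t}}.
$$
We set $\sigma_t=e^tr_t$ and often omit the index $t$. We use the relations $\nabla T_t=e^{-t}T_t\nabla$, $\nabla L=(L-1)\nabla$ and the inequalities (see \cite{B}, \cite{P})
$$
\|g-T_tg\|_1\le C\sqrt t\,\|\nabla g\|_1,\qquad
\Bigl\|g-\int g\,d\gamma\Bigr\|_p\le C_p\|\nabla g\|_p,\qquad
\|T_tg\|_2\le\|g\|_{1+e^{-2t}}.
$$
The last one (hypercontractivity) gives $\|Q\|_s\le s^{j/2}\|Q\|_2$ for $s\ge2$ and polynomials $Q$ of degree~$j$. Finally, $\Phi$ is the standard normal distribution function and $I=\Phi'\circ\Phi^{-1}$ is the Gaussian isoperimetric function. It satisfies $I''=-1/I$ and $u(1-u)\le CI(u)$.

\section{The density condition and local averages}

Throughout, $V$ is a Borel set of positive measure which is $H$-convex, that is, all sets $(V-x)\cap H$ are convex. Every convex set is $H$-convex. As in \cite{BPS}, the class $W^{p,1}(V,\gamma)$ is the completion of $\FC$ in the norm
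$$
\|f\|_{p,1,V}=\|f\|_{p,V}+\|\nabla f\|_{p,V}.
$$
It is embedded into $L^p(V,\gamma)$, since straight lines parallel to the coordinate axes meet $V$ in intervals. For $V=X$ the norm is denoted by $\|f\|_{p,1}$. An extension of $f$ is a function on $X$ equal to $f$ a.e.\ on~$V$. Set
$$
U_t=T_t\one_V .
$$

\begin{definition}
The set $V$ satisfies the density condition if there are $C_0,t_0>0$ such that
\begin{equation}\label{D}
\int_V|f|\,d\gamma\le C_0\int_V|f|\,U_t\,d\gamma+C_0\sqrt t\int_V|\nabla f|\,d\gamma
\end{equation}
for all $t\in(0,t_0]$ and all $f\in\FC$ {\rm(}hence for all $f\in W^{1,1}(V,\gamma)${\rm)}.
\end{definition}

The number $U_t(x)$ measures the density of $V$ at $x$ on the scale $\sqrt t$. The condition allows this density to be small on a part of $V$, provided that functions concentrated on that part have gradients at least of order $t^{-1/2}$ times their size.

\begin{theorem}\label{main}
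For a Borel $H$-convex set $V$ with $\gamma(V)>0$ the following are equivalent{\rm:}

{\rm(i)} for some $p\in[1,\infty)$, every function in $W^{p,1}(V,\gamma)$ has an extension in $W^{p,1}(\gamma)${\rm;}

{\rm(ii)} for all $p\in[1,\infty)$, every function in $W^{p,1}(V,\gamma)$ has an extension in $W^{p,1}(\gamma)${\rm;}

{\rm(iii)} for all $p\in(1,\infty)$, there is a bounded linear extension operator from $W^{p,1}(V,\gamma)$ to $W^{p,1}(\gamma)${\rm;}

{\rm(iv)} $V$ satisfies the density condition.

\noindent
In this case the extension $F$ of $f$ in {\rm(ii)} and {\rm(iii)} can be chosen with $\|F\|_{p,1}\le B\|f\|_{p,1,V}$, where $B$ depends only on $p$, $C_0$, $t_0$ and $\gamma(V)$.
\end{theorem}

\begin{example}
\rm
Inequality \eqref{D} holds if $U_t\ge1/C_0$ on $V$. If $V$ is a convex cone with vertex at the origin, then $e^{-t}x+r_tz\in V$ for all $x,z\in V$, so $U_t\ge\gamma(V)$ on~$V$. If $V$ is a centered ball in a Hilbert space, then by the parallelogram law one of the points $e^{-t}x\pm r_tz$ lies in $V$, so $U_t\ge\gamma(V)/2$ on $V$. In both cases extensions exist with bounds depending only on $p$ and $\gamma(V)$.
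\end{example}

Convexity enters the proof through the following known inequalities.

\begin{lemma}\label{convex}
Let $W$ be a Borel $H$-convex set of positive measure and $\mu=\one_W\gamma/\gamma(W)$. For $f\in\FL$, Borel $\varphi\colon X\to[0,1]$, $|h|=1$ and $1\le p<\infty$ one has
\begin{equation}\label{iso}
\int_{\mathbb R}I(\mu(f>s))\,ds\le\int|\nabla f|\,d\mu,\qquad
\Bigl\|f-\int f\,d\mu\Bigr\|_{L^p(\mu)}\le C_p\|\nabla f\|_{L^p(\mu)},
\end{equation}
\begin{equation}\label{cov}
|\Cov_\mu(\varphi,\widehat h)|\le I\Bigl(\int\varphi\,d\mu\Bigr),\qquad
|\Cov_\mu(f,\widehat h)|\le\int|\nabla f|\,d\mu,\qquad \Var_\mu\widehat h\le1.
\end{equation}
\end{lemma}
\begin{proof}
First let $W$ be a convex set in $\mathbb R^n$. By Caffarelli's theorem \cite{Caf}, a probability measure with a log-concave density with respect to $\gamma_n$ is the image of $\gamma_n$ under a monotone $1$-Lipschitzian mapping. This reduces \eqref{iso} to the case $\mu=\gamma_n$, where the first inequality follows from the isoperimetric inequality and the coarea formula.

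By Pr\'ekopa's theorem the law of $\widehat h$ has a log-concave density with respect to $\gamma_1$. So it is the image of $\gamma_1$ under an increasing $1$-Lipschitzian function $\psi$, whence $\Var_\mu\widehat h\le1$. For a given value $m=\Phi(-s_0)$ of the integral of $\varphi$, the covariance is maximal when $\varphi$ is the indicator of $\{\widehat h>\psi(s_0)\}$. Since $s-\psi(s)$ is nondecreasing, the maximum is
$$
\Cov_{\gamma_1}(\one_{(s_0,\infty)},\psi)\le\Cov_{\gamma_1}(\one_{(s_0,\infty)},s)=I(m).
$$
Replacing $h$ by $-h$ we get the first inequality in \eqref{cov}. The second one follows on taking $\varphi=\one_{\{f>s\}}$ and integrating in~$s$.

In the general case let $E_n$ denote integration in the first $n$ coordinates. For integrable $g$, the reverse martingale theorem and the zero-one law give
$E_n(g\one_W)/E_n\one_W\to\int g\,d\mu$ a.e. The ratio is the Gaussian average of $g$ over a convex $n$-dimensional section of $W$. Hence all the inequalities pass to the limit, the first one by the theorems of Fubini and Fatou. Here one first takes $h$ with finitely many nonzero coordinates and then uses continuity in~$h$.
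\end{proof}

By the Cameron--Martin formula, $T_tg$ is infinitely differentiable along $H$ for every bounded Borel $g$, and the set $\{U_t>0\}$ is invariant under shifts from $H$. By the zero-one law this set has full measure. On it we define
$$
\omega=\omega_t=\log U_t,\qquad M_t\varphi=\frac{T_t(\varphi\one_V)}{U_t},\qquad \nu=\nu_t=U_t\gamma .
$$
Note that $\int M_t\varphi\,d\nu_t=\int_V\varphi\,d\gamma$. The set $W_{t,y}=\{z\colon e^{-t}y+r_tz\in V\}$ is $H$-convex and has measure $U_t(y)$. If $\mu_{t,y}$ is the normalized restriction of $\gamma$ to this set, then $M_t\varphi(y)$ is the integral of $\varphi(e^{-t}y+r_tz)$ against $\mu_{t,y}(dz)$.

\begin{lemma}\label{pointwise}
For Borel $\varphi\colon X\to[0,1]$ and $f\in\FL$ one has $0\le-\nabla^2\omega\le\sigma^{-2}$ and
\begin{equation}\label{grad}
\sigma|\nabla M_t\varphi|\le I(M_t\varphi),\qquad
\int_{\mathbb R}I(M_t\one_{\{f>s\}})\,ds\le r_tM_t|\nabla f|,\qquad
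|\nabla M_tf|\le M_t|\nabla f|.
\end{equation}
If $g$ is a bounded Borel function vanishing outside $V$, $j\ge1$ and $q>1$, then
\begin{equation}\label{level}
\sigma^j\|\nabla^jT_tg\|\le C_{j,q}(1+|\omega|)^{j/2}\,U_t\,\bigl(T_t|g|^q/U_t\bigr)^{1/q}.
\end{equation}
In particular, $\sigma|\nabla\omega|\le C(1+|\omega|)^{1/2}$.
\end{lemma}
\begin{proof}
For $|h|=1$ the Cameron--Martin formula gives
$$
\sigma\,\partial_hM_t\varphi(y)=\Cov_{\mu_{t,y}}\bigl(\varphi(e^{-t}y+r_t\,\cdot\,),\widehat h\bigr),\qquad
\sigma^2\partial_h^2\omega(y)=\Var_{\mu_{t,y}}\widehat h-1,
$$
so the first assertions follow from Lemma~\ref{convex}. The pairing of $\sigma^j\nabla^jT_tg(y)$ with a tensor of unit norm is the integral of $g(e^{-t}y+r_tz)Q(z)$ over $W_{t,y}$, where $Q$ is a polynomial of degree $j$ with $\|Q\|_2^2\le j!$. Let $q'=q/(q-1)$ and $s=2q'+|\omega|$. By H\"older's inequality the integral is at most $(T_t|g|^q)^{1/q}U_t^{1/q'-1/s}\|Q\|_s$. It remains to use that $U_t^{-1/s}\le e$ and $\|Q\|_s\le s^{j/2}\|Q\|_2$.
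\end{proof}

Call a family $(g_t)_{t>0}$ smooth if $t\mapsto g_t$ is infinitely differentiable in every $W^{p,k}(\gamma)$. Smooth families form an algebra stable under $L$, in which one may differentiate and integrate by parts freely. Set
$$
\Box=L+2\nabla\omega\cdot\nabla-\partial_t .
$$

\begin{lemma}\label{smooth}
The families $\omega_t$ and $M_t\varphi$ are smooth, with bounds uniform over Borel functions with $|\varphi|\le1$. For every smooth family $g_t$ one has
\begin{equation}\label{box}
\Box M_t\varphi=0,\qquad \Box\omega=|\nabla\omega|^2,\qquad
\frac d{dt}\int g_t\,d\nu_t=-\int\Box g_t\,d\nu_t .
\end{equation}
\end{lemma}
\begin{proof}
The function $(1+|\omega|)^{1/2}$ is Lipschitzian along $H$ with constant $C/\sigma$, and $U_t\ge\gamma(V)/2$ on a set of measure at least $\gamma(V)/2$. By Gaussian concentration, all moments of $\omega$ are locally bounded in~$t$. By \eqref{level}, the smooth families $\log(U_t+\eta)$ and $T_t(\varphi\one_V)/(U_t+\eta)$ are bounded in each $W^{p,k}(\gamma)$, uniformly in $\eta\in(0,1)$ and locally uniformly in $t$. Direct differentiation shows that they satisfy the first two equations in \eqref{box} with $\log(U_t+\eta)$ in place of $\omega$. These equations give the same bounds for all derivatives in $t$, and we can let $\eta\to0$. Finally, the derivative of $\int g_t\,d\nu_t$ equals $\int(\partial_t+L)g_t\,d\nu_t$, while $\int(Lg_t+\nabla\omega\cdot\nabla g_t)\,d\nu_t=0$.
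\end{proof}

\section{Necessity of the density condition}

We first show that in infinite dimensions the extension property yields estimates uniform over all small scales. The reason is that $V$ hardly depends on a coordinate with a large number.

\begin{lemma}\label{scale}
Suppose that {\rm(i)} holds with exponent $p$. There is $B$ such that for all $f\in W^{p,1}(V,\gamma)$, $\varrho\in(0,1]$ and $\eta>0$ one can find $F\in W^{p,1}(\gamma)$ with
$$
\|F-f\|_{1,V}\le\eta,\qquad
\|F\|_p+\varrho\|\nabla F\|_p\le B\bigl(\|f\|_{p,V}+\varrho\|\nabla f\|_{p,V}\bigr).
$$
\end{lemma}
\begin{proof}
By density we may assume that $f\in\FC$. Let $n$ be so large that $f$ does not depend on~$x_n$. By the open mapping theorem, the function $f(x)\sin(x_n/\varrho)$ on $V$ has an extension $G$ with
$$
\varrho\|\nabla G\|_p\le B_0\bigl(\|f\|_{p,V}+\varrho\|\nabla f\|_{p,V}\bigr),
$$
where $B_0$ depends only on $V$ and $p$. After truncation, $|G|\le\sup|f|$. Set
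$$
\psi(s)=\frac{\sin(s/\varrho)}{\int\sin^2(u/\varrho)\,\gamma_1(du)},\qquad
F(x)=\int G(x)\psi(x_n)\,\gamma_1(dx_n).
$$
The denominator is at least $(1-e^{-2})/2$, so $|\psi|\le3$ and $\|\nabla F\|_p\le3\|\nabla G\|_p$. Moreover,
$$
\Bigl|\int_s^\infty\psi\,d\gamma_1\Bigr|\le6\varrho\,\Phi'(s).
$$
For $s\ge0$ this follows from the second mean value theorem, and both sides are even in~$s$. Integration by parts in $x_n$ now gives $\|F\|_p\le6\varrho\|\nabla G\|_p$. Finally,
$$
\|F-f\|_{1,V}\le6\sup|f|\int_V\int\one_{X\setminus V}(x)\,\gamma_1(dx_n)\,d\gamma .
$$
The right-hand side tends to zero as $n\to\infty$, because $V$ can be approximated in measure by sets depending on finitely many coordinates.
\end{proof}

\begin{proof}[Proof of {\rm(i)}$\Rightarrow${\rm(iv)}]
Let $f\in\FL$, $0\le f\le1$, $\tau\in(0,1]$ and $g=T_\tau M_\tau f$. By \eqref{grad} and the symmetry of $T_\tau$,
$$
0\le g\le1,\qquad \sqrt\tau|\nabla g|\le1,\qquad \|g\|_{1,V}=\|f\|_{1,V},\qquad
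\|\nabla g\|_{1,V}\le\|\nabla f\|_{1,V}.
$$
The joint law of $y$ and $e^{-\tau}y+r_\tau z$ under $\gamma\otimes\gamma$ is symmetric. Hence \eqref{iso} yields
$$
\|f-g\|_{1,V}\le\iint|f(e^{-\tau}y+r_\tau z)-M_\tau f(y)|\,\mu_{\tau,y}(dz)\,\nu_\tau(dy)
\le C\sqrt\tau\,\|\nabla f\|_{1,V}.
$$
Apply Lemma~\ref{scale} to $g$ with $\varrho=\sqrt\tau$, truncate $F$ so that $0\le F\le1$, and put $G=F^p$. Since $g^p\le g$ and $(\sqrt\tau|\nabla g|)^p\le\sqrt\tau|\nabla g|$, we obtain
$$
\|G\|_1+\sqrt\tau\|\nabla G\|_1\le p\bigl(\|F\|_p+\sqrt\tau\|\nabla F\|_p\bigr)^p
\le B_1\bigl(\|f\|_{1,V}+\sqrt\tau\|\nabla f\|_{1,V}\bigr).
$$
Here and below $B_1,B_2$ depend only on $V$ and $p$.

Let $\delta\in(0,1)$, $t=\delta^2\tau$ and $S=V\cap\{U_t\le\delta\}$. If $\varphi\in L^2(\gamma)$ vanishes outside $S$, then
$$
\|T_{t/2}\varphi\|_2^2=\int\varphi\,T_t\varphi\,d\gamma\le\int\varphi^2\,T_t\one_S\,d\gamma\le\delta\|\varphi\|_2^2 .
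$$
By duality $\|\one_ST_{t/2}G\|_2^2\le\delta\|G\|_2^2$. As $0\le G\le1$, it follows that
$$
\int_SG^2\,d\gamma\le2\|G-T_{t/2}G\|_1+2\delta\|G\|_1
\le C\delta B_1\bigl(\|f\|_{1,V}+\sqrt\tau\|\nabla f\|_{1,V}\bigr).
$$
Fix $\delta$ with $C\delta B_1\le1/2$. Using $|f^{2p}-G^2|\le2p|f-F|$ and letting $\eta\to0$, we get
$$
\int_Sf^{2p}\,d\gamma\le\tfrac12\|f\|_{1,V}+B_2\sqrt t\,\|\nabla f\|_{1,V},\qquad 0<t\le\delta^2 .
$$

Now let $f\in\FC$ be arbitrary. Apply the last inequality to $f_j=\min(1,(m|f|-j)^+)$, $j=0,1,\dots$, and sum over $j$. We have
$$
\sum f_j=m|f|,\qquad \sum f_j^{2p}\ge m|f|-1,\qquad \sum|\nabla f_j|\le m|\nabla f|\quad\hbox{a.e.}
$$
Dividing by $m$ and letting $m\to\infty$, we find
$\int_S|f|\,d\gamma\le\frac12\|f\|_{1,V}+B_2\sqrt t\|\nabla f\|_{1,V}$.
Since $U_t>\delta$ on $V\setminus S$, this gives \eqref{D}.
\end{proof}

\section{Linear extension operators}

In this section and the next one $V$ satisfies \eqref{D}. We represent $f$ as an integral over scales and discard, on each scale, the region where $U_t$ is small. This produces a Sobolev function on $X$ which is close to $f$ on $V$, and the error is removed by iteration. For this we need a version of \eqref{D} with a small constant.

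\begin{lemma}\label{hardy}
For every $\eps\in(0,1/8]$ there is $\delta\in(0,1/4]$, depending only on $\eps$, $C_0$ and $t_0$, such that
\begin{equation}\label{H}
\int g^2\,d\nu_t\le\eps\sigma_t^2\int|\nabla g|^2\,d\nu_t
\end{equation}
for all $t>0$ and all $g\in W^{2,1}(\gamma)$ vanishing on $\{U_t>\sqrt\delta\}$.
\end{lemma}
\begin{proof}
Let $0\le g\in\FL$ and $2\tau\le t_0$. Since $0\le U_\tau\le1$, the Gaussian Poincar\'e inequality in $L^1$ gives
$$
T_\tau g\cdot U_{2\tau}=T_\tau g\cdot T_\tau U_\tau\le T_\tau(gU_\tau)+C\sqrt\tau\,T_\tau|\nabla g| .
$$
Applying \eqref{D} at time $2\tau$ to $T_\tau g$, we obtain, with $B=CC_0$,
$$
\int gU_\tau\,d\gamma\le C_0\int gU_\tau^2\,d\gamma+B\sqrt\tau\int|\nabla g|U_\tau\,d\gamma .
$$
This extends by continuity to all nonnegative $g\in W^{1,1}(\gamma)$.

Let $0<\eta\le1/2$ and $2\eta^2\le t_0$. Given $t>0$, define $\tau<t$ by $r_\tau=\eta r_t$. Then $\tau\le r_\tau^2\le\eta^2$. Replacing $g$ by $T_{t-\tau}g$, we get
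$$
\int g\,d\nu_t\le C_0\int g\,T_{t-\tau}(U_\tau^2)\,d\gamma+B\eta r_t\int|\nabla g|\,d\nu_t .
$$
If $e^{-2s}=1-\eta^2$, then $U_\tau(e^{\tau-t}y+r_{t-\tau}z)=T_s\one_{W_{t,y}}(z)$. By hypercontractivity,
$$
T_{t-\tau}(U_\tau^2)(y)=\|T_s\one_{W_{t,y}}\|_2^2\le U_t(y)^{2/(2-\eta^2)}\le U_t(y)^{1+\eta^2/2}.
$$
Choose $\delta\le1/4$ with $C_0\delta^{\eta^2/4}\le1/2$. For $g\ge0$ vanishing on $\{U_t>\sqrt\delta\}$ we then have
$\int g\,d\nu_t\le2B\eta r_t\int|\nabla g|\,d\nu_t$. Substituting $g^2$ for $g$ and using the Cauchy inequality, we obtain \eqref{H}, provided that $(4B\eta)^2\le\eps$.
\end{proof}

From now on $\eps$ and $\delta$ are as in this lemma; $\eps$ will be chosen at the end. Set
$$
\ell=\log(1/\delta)\ge1,\qquad \Lambda_t=\{\delta^2\le U_t\le\delta\}.
$$

\begin{lemma}\label{carleson}
For $s>1$ and every bounded Borel function $g\ge0$ one has
$$
\int_0^\infty\int_{\Lambda_t}\Bigl(\frac{T_tg}{U_t}\Bigr)^s d\nu_t\,\frac{dt}{\sigma_t^2}
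\le C_s\eps\biggl(\int_Vg^s\,d\gamma+\delta^{2-2s}\int_{X\setminus V}g^s\,d\gamma\biggr).
$$
\end{lemma}
\begin{proof}
We may assume that $\inf g>0$. Put
$$
\psi(u)=\delta^2+u+\frac{\delta u}{\delta+u},\qquad w=\frac{T_tg}{\psi(U_t)},\qquad
J(t)=\int w^s\psi(U_t)\,d\gamma .
$$
The function $\psi$ is concave, $\psi(u)\ge u$, $\psi(u)\le3u$ for $u\ge\delta^2$, and $-\psi''\ge2/(27\delta)$ on $[\delta,2\delta]$. Integration by parts shows that $-J'(t)$ is the integral of the Hessian of the function $m^s\psi(u)^{1-s}$ at $(m,u)=(T_tg,U_t)$, evaluated on $(\nabla T_tg,\nabla U_t)$. That is,
$$
-J'(t)=(s-1)\int\bigl[s\,w^{s-2}|\nabla w|^2\psi(U_t)-w^s\psi''(U_t)|\nabla U_t|^2\bigr]\,d\gamma .
$$
Take a smooth function $c$ with $0\le c\le1$, $c=1$ on $[0,\delta]$, $c=0$ on $[2\delta,1]$ and $|c'|\le2/\delta$. Since $2\delta\le\sqrt\delta$, we can apply \eqref{H} to $w^{s/2}c(U_t)$, which gives
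$$
\sigma^{-2}\int_{\Lambda_t}w^s\,d\nu_t
\le C_s\eps\int\bigl[w^{s-2}|\nabla w|^2U_t+\delta^{-1}w^s|\nabla U_t|^2\one_{\{\delta\le U_t\le2\delta\}}\bigr]d\gamma
\le-C_s\eps J'(t).
$$
Integrate in $t$, and note that $T_tg/U_t\le3w$ on $\Lambda_t$ and $J(0+)=\int g^s\psi(\one_V)^{1-s}d\gamma$.
\end{proof}

Fix a smooth function $\theta\colon\mathbb R\to[0,1]$ equal to $0$ on $(-\infty,-2]$ and to $1$ on $[-1,\infty)$, and let $\chi_t=\theta(\omega_t/\ell)$. For $f\in\FC$ with $m=\inf f$ we consider the smooth family
$$
N_t=m+\int_m^\infty\vartheta\bigl(M_t\one_{\{f>s\}}\bigr)\,ds,
$$
where either $\vartheta(u)=u$ or $\vartheta(u)=3u^2-2u^3$. In the first case $N_t=M_tf$. The second case will be needed for $p=1$. For $a\in(0,1)$ set
$$
F_a=-\int_a^{1/a}T_t\bigl[\chi_t\,(\partial_t+L)N_t\bigr]\,dt,\qquad v_t=e^{-t}\nabla N_t .
$$
Without the factor $\chi_t$ the integrand would be the derivative of $T_tN_t$.

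\begin{lemma}\label{limit}
As $a\to0$, the mappings $Z_a=T_a(\chi_av_a)-T_{1/a}(\chi_{1/a}v_{1/a})$ converge to $\one_V\nabla f$ in $L^p(\gamma,H)$ for every $p<\infty$.
\end{lemma}
\begin{proof}
By \eqref{grad}, $|\nabla N_t|\le\frac32\sup|\nabla f|$. So it suffices to prove that $\chi_t\nabla N_t\to\one_V\nabla f$ a.e.\ along every sequence $t\to0$ for which $U_t\to\one_V$ a.e. Outside $V$ this is clear, since $\chi_t\to0$. Let $U_t(y)\to1$. With $n=1$ in the first case and $n=3$ in the second one, $N_t(y)$ is the integral of the median of the numbers $f(e^{-t}y+r_tz_i)$, $i\le n$, against the power $\mu_{t,y}^n$. Hence
$$
\partial_hN_t(y)=e^{-t}\Cov_{\mu_{t,y}^n}\Bigl(\Theta_t,\sum_{i\le n}\widehat h(z_i)\Bigr),\qquad
\Theta_t=\med_i\frac{f(e^{-t}y+r_tz_i)-f(e^{-t}y)}{r_t}.
$$
In $L^4(\gamma^n)$, the density of $\mu_{t,y}^n$ tends to $1$ and $\Theta_t$ tends to $\Theta_0=\med_i(\nabla f(y)\cdot z_i)$. Thus $\partial_hN_t(y)$ tends to $\int\Theta_0\sum\widehat h(z_i)\,d\gamma^n$ uniformly in $|h|\le1$. Shifting all $z_i$ by $h$ adds $\nabla f(y)\cdot h$ to $\Theta_0$, so by the Cameron--Martin formula this integral equals $\nabla f(y)\cdot h$.
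\end{proof}

By a test field we mean a bounded Borel mapping $k\colon X\to H$ with finitely many nonzero coordinates.

\begin{lemma}\label{remainder}
For every test field $k$ one has
$$
\int(Z_a-\nabla F_a)\cdot k\,d\gamma=\int_a^{1/a}\int_{\Lambda_t}R_t\,d\gamma\,dt
$$
with functions $R_t$ independent of $a$. If $k$ vanishes outside $V$, then for every $q>1$
\begin{equation}\label{R}
|R_t|\le C_q\,e^{-t}\sigma^{-2}\bigl(|\nabla N_t|+\sigma|\Box N_t|\bigr)\bigl(T_t|k|^q/U_t\bigr)^{1/q}\,U_t .
\end{equation}
For arbitrary $k$ the same is true with $C_q\delta^{-2}$ in place of $C_q$.
\end{lemma}
\begin{proof}
Let $K=T_tk$. The commutation relations give $e^{-t}\nabla(\partial_t+L)N=(\partial_t+L)v$ and
$$
-\int\nabla F_a\cdot k\,d\gamma=\int_a^{1/a}\int\bigl[\chi\,(\partial_t+L)v\cdot K+e^{-t}(\nabla\chi\cdot K)(\partial_t+L)N\bigr]\,d\gamma\,dt .
$$
The integral over $X$ of the first term equals
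$$
\frac d{dt}\int\chi\,v\cdot K\,d\gamma+\int v\cdot(L-\partial_t)(\chi K)\,d\gamma,
$$
and $(L-\partial_t)K=0$. In the second term we write $(\partial_t+L)N=2LN+2\nabla\omega\cdot\nabla N-\Box N$ and integrate $LN$ by parts. This gives the required identity with
$$
R_t=(v\cdot K)(L-\partial_t)\chi+2v\cdot\partial_{\nabla\chi}K-2v\cdot\nabla(\nabla\chi\cdot K)
+(2v\cdot\nabla\omega-e^{-t}\Box N)(\nabla\chi\cdot K).
$$
Each term contains a derivative of $\chi$ and so vanishes outside $\Lambda_t$. We have
$(L-\partial_t)\chi=(\ell^{-2}\theta''-\ell^{-1}\theta')|\nabla\omega|^2$. On $\Lambda_t$, Lemma~\ref{pointwise} yields
$$
\sigma|\nabla\omega|\le C\ell^{1/2},\qquad \sigma|\nabla\chi|\le C\ell^{-1/2},\qquad
\sigma^2\|\nabla^2\chi\|_{op}+\sigma^2|(L-\partial_t)\chi|\le C .
$$
Therefore,
$$
|R_t|\le Ce^{-t}\sigma^{-2}\bigl(|\nabla N|+\sigma|\Box N|\bigr)\bigl(|K|+\ell^{-1/2}\sigma\|\nabla K\|_{op}\bigr).
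$$
If $k$ vanishes outside $V$, then \eqref{R} follows from H\"older's inequality and \eqref{level} applied to $g=k\cdot h$, $|h|=1$. For arbitrary $k$ the same estimates with $X$ in place of $V$ bound the last factor by $C_q(T_t|k|^q)^{1/q}$, and $U_t\ge\delta^2$ on $\Lambda_t$.
\end{proof}

It is enough to control gradients. Indeed, if $F\in W^{p,1}(\gamma)$ and $\int_V(F-f)\,d\gamma=0$, then the Poincar\'e inequalities on $V$ and on $X$ give
\begin{equation}\label{norm}
\|F-f\|_{p,1,V}\le C_p\|\nabla F-\nabla f\|_{p,V},\qquad
\|F\|_p\le C_p\gamma(V)^{-1/p}\bigl(\|\nabla F\|_p+\|F\|_{p,V}\bigr).
\end{equation}

\begin{proof}[Proof of {\rm(iv)}$\Rightarrow${\rm(iii)}]
Let $p>1$, $p'=p/(p-1)$, $q=(1+p')/2$ and $N_t=M_tf$. Then $\Box N_t=0$ and $|\nabla N_t|\le M_t|\nabla f|$. We apply H\"older's inequality to \eqref{R} and use Lemma~\ref{carleson} twice: with $s=p$, $g=\one_V|\nabla f|$, and with $s=p'/q$, $g=|k|^q$. For $k$ vanishing outside $V$ this gives
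$$
\int_0^\infty\int_{\Lambda_t}|R_t|\,d\gamma\,dt\le C_p\,\eps\,\|\nabla f\|_{p,V}\|k\|_{p'} .
$$
For arbitrary $k$ we get the same bound with $C_{p,\delta}$ in place of $C_p\eps$.

Test fields are dense in $L^{p'}(\gamma,H)$. Hence, by Lemmas \ref{limit} and \ref{remainder}, $\nabla F_a$ converges weakly in $L^p(\gamma,H)$ as $a\to0$. By the Poincar\'e inequality gradients form a closed subspace, so the limit is the gradient of a unique function $Sf\in W^{p,1}(\gamma)$ with $\int_V(Sf-f)\,d\gamma=0$. It depends linearly on $f$, and
$$
\|\nabla Sf-\nabla f\|_{p,V}\le C_p\eps\|\nabla f\|_{p,V},\qquad \|\nabla Sf\|_p\le C_{p,\delta}\|\nabla f\|_{p,V}.
$$
By \eqref{norm}, $S$ extends to a bounded operator from $W^{p,1}(V,\gamma)$ to $W^{p,1}(\gamma)$. If $\eps$ is small enough, depending only on $p$, the operator $S_Vf=(Sf)|_V$ on $W^{p,1}(V,\gamma)$ differs from the identity by at most $1/2$ in norm. Then $SS_V^{-1}$ is an extension operator, and its norm is bounded in terms of $p$, $\delta$ and $\gamma(V)$.
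\end{proof}

\section{Extensions for $p=1$}

Lemma~\ref{carleson} requires $s>1$. For $p=1$ we replace it by the following estimate, which will be applied to the level sets of~$f$.

\begin{lemma}\label{endpoint}
For every Borel function $\varphi\colon X\to[0,1]$ and every $a>0$ one has
$$
\int_a^\infty\frac{r_t}{\sigma_t^4}\int_{\Lambda_t}I(M_t\varphi)^2\,d\nu_t\,dt\le C\eps P(a),
\qquad\hbox{where }\ P(t)=\frac1{r_t}\int I(M_t\varphi)\,d\nu_t .
$$
\end{lemma}
\begin{proof}
By Fatou's theorem we may assume that $\varphi$ is bounded away from $0$ and $1$. Then $M=M_t\varphi$ and $\zeta=\Phi^{-1}(M)$ are bounded smooth families. Write
$$
I=I(M)=\Phi'(\zeta),\qquad u=\nabla M=I\nabla\zeta,\qquad \Gamma=|\nabla\zeta|^2,\qquad D=1-\sigma^2\Gamma .
$$
By \eqref{grad}, $0\le D\le1$. Since $\Box I=-I\Gamma$ and $r'=r/\sigma^2$, formula \eqref{box} gives
$P'=-(r\sigma^2)^{-1}\int ID\,d\nu$. As $r\le\sigma$ and $I(1+\zeta^2)\le C$, it follows that
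\begin{equation}\label{deficit}
\int_a^\infty\frac r{\sigma^4}\int I^2(1+\zeta^2)D\,d\nu\,dt\le CP(a).
\end{equation}

Next we show that a weighted energy is monotone up to the error \eqref{deficit}. For $\kappa\ge0$ set
$$
b=\Bigl(\frac{U_t}{U_t+\kappa}\Bigr)^{1/9},\qquad \xi=\nabla\log b=\frac{\kappa\nabla\omega}{9(U_t+\kappa)},\qquad
\lambda=b\nu,\qquad E(t)=\int|u|^2\,d\lambda .
$$
The form $A=-\nabla^2\omega$ is nonnegative. So is $A_b=-\nabla^2\log b$, because $\log b$ is a concave nondecreasing function of $\omega$. From \eqref{box} we find $\Box b=10b|\xi|^2$ and $\Box u=u+2Au$, whence
$$
-E'=\int\bigl[2\|\nabla^2M\|^2+2|u|^2+4A(u,u)+4\nabla^2M(u,\xi)+10|u|^2|\xi|^2\bigr]\,d\lambda .
$$
The operator $\mathcal L=L+(\nabla\omega+\xi)\cdot\nabla$ satisfies $\int g_1\mathcal Lg_2\,d\lambda=-\int\nabla g_1\cdot\nabla g_2\,d\lambda$. Bochner's identity and integration by parts give
\begin{align*}
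\int(\mathcal LM)^2\,d\lambda&=\int\bigl[\|\nabla^2M\|^2+|u|^2+A(u,u)+A_b(u,u)\bigr]\,d\lambda,\\
\int\nabla^2M(u,\xi)\,d\lambda&=\int\bigl[A_b(u,u)-(u\cdot\xi)\mathcal LM\bigr]\,d\lambda .
\end{align*}
In the formula for $-E'$ we apply the first identity to $\frac12\|\nabla^2M\|^2$ and the second one to $2\nabla^2M(u,\xi)$. The terms $|u|^2$, $A(u,u)$, $A_b(u,u)$ then have the coefficients $\frac32$, $\frac72$, $\frac32$ and can be dropped. With $Q=\frac12(\mathcal LM)^2+\frac32\|\nabla^2M\|^2$ we obtain
$$
-E'\ge\int\bigl[Q+2\nabla^2M(u,\xi)-2(u\cdot\xi)\mathcal LM+10|u|^2|\xi|^2\bigr]\,d\lambda .
$$
Now substitute $\nabla^2M=I(\nabla^2\zeta-\zeta\nabla\zeta\otimes\nabla\zeta)$ and $\mathcal LM=I(\mathcal L\zeta-\zeta\Gamma)$. In the two middle terms the parts with the factor $\zeta$ cancel, leaving
$$
2I\nabla^2\zeta(u,\xi)-2I(u\cdot\xi)\mathcal L\zeta\ge-I^2\|\nabla^2\zeta\|^2-\tfrac18I^2(\mathcal L\zeta)^2-9|u|^2|\xi|^2 .
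$$
Also,
$$
Q=I^2\bigl[\tfrac12(\mathcal L\zeta)^2+\tfrac32\|\nabla^2\zeta\|^2-\zeta\Gamma\mathcal L\zeta+2\zeta^2\Gamma^2-\tfrac32\zeta\nabla\zeta\cdot\nabla\Gamma\bigr].
$$
For every smooth family $g$, integration by parts yields
\begin{equation}\label{parts}
\int I^2\bigl[g\,\zeta\mathcal L\zeta+g\,(1-2\zeta^2)\Gamma+\zeta\nabla\zeta\cdot\nabla g\bigr]\,d\lambda=0 .
\end{equation}
Adding this identity with $g=\frac32\Gamma-\frac12\sigma^{-2}$ to the integral of $Q$, we get
$$
\int Q\,d\lambda=\frac E{\sigma^2}+\int I^2\Bigl[\tfrac12(\mathcal L\zeta)^2+\tfrac32\|\nabla^2\zeta\|^2
-\frac{D\zeta\mathcal L\zeta}{2\sigma^2}-\frac{D\Gamma}{\sigma^2}\bigl(\tfrac32-\zeta^2\bigr)\Bigr]d\lambda .
$$
Here $D|\zeta\mathcal L\zeta|/(2\sigma^2)\le\frac18(\mathcal L\zeta)^2+\frac12\sigma^{-4}\zeta^2D$ and $\Gamma\le\sigma^{-2}$. Altogether,
$$
-E'-\frac E{\sigma^2}\ge\int\bigl[\tfrac14I^2(\mathcal L\zeta)^2+|u|^2|\xi|^2\bigr]d\lambda-\frac2{\sigma^4}\int I^2(1+\zeta^2)D\,d\nu .
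$$
The left-hand side is $-(rE)'/r$, and $r_aE(a)\le r_a\sigma_a^{-2}\int I^2\,d\nu_a\le P(a)$. By \eqref{deficit},
$$
\int_a^\infty r\int\bigl[I^2(\mathcal L\zeta)^2+|u|^2|\xi|^2\bigr]\,d\lambda\,dt\le CP(a)
$$
uniformly in $\kappa$. We use this with $\kappa=0$, denoting the corresponding operator by $\mathcal L_0$. We also sum it over $\kappa=2^j\delta$, $0\le j\le\ell$, noting that $|\nabla\omega|^2\le Cb|\xi|^2$ if $\kappa\le U_t\le2\kappa$. This gives
\begin{equation}\label{two}
\int_a^\infty r\int\Bigl[I^2(\mathcal L_0\zeta)^2+\ell^{-1}|u|^2|\nabla\omega|^2\one_{\{\delta\le U_t\le\sqrt\delta\}}\Bigr]d\nu\,dt\le CP(a).
\end{equation}

It remains to use the density condition. The function $c=1-\theta(2\omega/\ell)$ equals $1$ on $\Lambda_t$ and vanishes on $\{U_t\ge\sqrt\delta\}$. Moreover,
$$
|\nabla c|\le C\ell^{-1}|\nabla\omega|\one_{\{\delta\le U_t\le\sqrt\delta\}}\le C/\sigma .
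$$
Applying \eqref{H} to $Ic$, we have
$$
\int I^2c^2\,d\nu\le2\eps\sigma^2\int I^2\bigl[\zeta^2\Gamma c^2+|\nabla c|^2\bigr]\,d\nu .
$$
To estimate the first term, take $\kappa=0$ and $g=c^2$ in \eqref{parts} and use the inequalities
$$
2c\,\zeta\nabla\zeta\cdot\nabla c\le\zeta^2\Gamma c^2+|\nabla c|^2,\qquad
2\zeta\mathcal L_0\zeta\le\zeta^2\Gamma+\sigma^{-2}\zeta^2D+\sigma^2(\mathcal L_0\zeta)^2 .
$$
The result is
$$
\sigma^2\int I^2\zeta^2\Gamma c^2\,d\nu\le\int I^2\bigl[2c^2+2\sigma^2|\nabla c|^2+\zeta^2D+\sigma^4(\mathcal L_0\zeta)^2\bigr]\,d\nu .
$$
Since $\eps\le1/8$, the term with $c^2$ can be absorbed. The equality $I^2=\sigma^2|u|^2+I^2D$ shows that $\sigma^2I^2|\nabla c|^2\le\sigma^4|u|^2|\nabla c|^2+CI^2D$. Hence
$$
\int_{\Lambda_t}I^2\,d\nu\le C\eps\int\bigl[I^2(1+\zeta^2)D+\sigma^4I^2(\mathcal L_0\zeta)^2+\sigma^4|u|^2|\nabla c|^2\bigr]\,d\nu .
$$
Multiplying by $r/\sigma^4$, integrating in $t$ and using \eqref{deficit} and \eqref{two}, we complete the proof.
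\end{proof}

\begin{proof}[End of the proof of Theorem {\rm\ref{main}}]
Each of (ii) and (iii) implies (i), so it remains to deduce from (iv) the existence of extensions for $p=1$. Let $f\in\FC$ with $\|f\|_{1,1,V}>0$, and let $\vartheta(u)=3u^2-2u^3$. We have $0\le\vartheta'\le CI$, $|\vartheta''|\le6$ and $\Box\vartheta(M_t\varphi)=\vartheta''(M_t\varphi)|\nabla M_t\varphi|^2$. Thus \eqref{grad} gives
$$
|\nabla N_t|+\sigma|\Box N_t|\le\frac C\sigma\int_{\mathbb R}I(M_t\one_{\{f>s\}})^2\,ds .
$$
Let $k$ be a test field with $|k|\le1$ vanishing outside $V$. Since $e^{-t}=r/\sigma$, estimate \eqref{R} with $q=2$, Lemma~\ref{endpoint} and \eqref{grad} yield
$$
\int_a^\infty\int_{\Lambda_t}|R_t|\,d\gamma\,dt\le\frac{C\eps}{r_a}\int\int_{\mathbb R}I(M_a\one_{\{f>s\}})\,ds\,d\nu_a
\le C\eps\|\nabla f\|_{1,V}.
$$
For arbitrary $k$ with $|k|\le1$ there is an additional factor $\delta^{-2}$. By Lemmas \ref{limit} and \ref{remainder}, for sufficiently small $a$, depending on $f$, we have
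$$
\|\nabla F_a-\nabla f\|_{1,V}\le C\eps\|f\|_{1,1,V},\qquad \|\nabla F_a\|_1\le C\delta^{-2}\|f\|_{1,1,V}.
$$
Take for $\eps$ a small absolute constant, add a constant to $F_a$ so that \eqref{norm} applies, and use the density of $\FC$. We find that for every $f\in W^{1,1}(V,\gamma)$ there is $F\in W^{1,1}(\gamma)$ with
$$
\|F-f\|_{1,1,V}\le\tfrac12\|f\|_{1,1,V},\qquad \|F\|_{1,1}\le B\|f\|_{1,1,V},
$$
where $B$ depends only on $\delta$ and $\gamma(V)$. Repeat this for $f-F|_V$, and so on. The sum of the resulting series is an extension of $f$ of norm at most $2B\|f\|_{1,1,V}$.
\end{proof}

\section{Convex sets with and without the extension property}

We say that $V$ has the extension property if it satisfies the conditions of Theorem~\ref{main}.

\begin{proposition}\label{smoothball}
Let $\gamma$ be a centered Gaussian measure with infinite-dimensional $H$ on a separable Banach space $Y$. Let $G$ be a continuous convex function on $Y$ such that
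$$
G(x+y)+G(x-y)\le2G(x)+2B\|y\|_Y^2,\qquad x,y\in Y .
$$
If $V=\{G<0\}$ has positive measure, then it has the extension property. In particular, this is true for every ball of positive measure in a separable space $L^q$ with $2\le q<\infty$.
\end{proposition}
\begin{proof}
The support of $\gamma$ is the closure of $H$, so there is $h\in V\cap H$. For $x\in V$ let $\bar x=e^{-t}x+(1-e^{-t})h$. By convexity $G(\bar x)\le-r_t^2|G(h)|/2$. Hence, for every $z$ in the ball $\{2B\|z\|_Y^2<|G(h)|\}$, one of the points $\bar x\pm r_tz$ lies in $V$. If $2m>0$ is the measure of this ball, then $Z=\{z\colon\bar x+r_tz\in V\}$ has measure at least $m$. The set $W_{t,x}$ is the shift of $Z$ by $(1-e^{-t})h/r_t$, a vector of norm at most $|h|$. The Cameron--Martin formula and the Cauchy inequality give $U_t(x)\ge m^2e^{-|h|^2}$, so \eqref{D} holds. In $L^q$ the function $G(x)=\|x-x_0\|_{L^q}^2-R^2$ satisfies the hypothesis with $B=q-1$, see \cite{BCL}.
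\end{proof}

A pointwise bound $U_t\ge c$ on $V$ is the literal analogue of the Euclidean measure density condition. The next example shows that it is not necessary, so the gradient term in \eqref{D} cannot be omitted.

\begin{example}
\rm
Let $V=\{x_1>g\}$, where $g=\sup_{n\ge2}(x_n-n)$. Put $\psi_j=\min(1,j(x_1-g)^+)$. Then $\psi_j\to\one_V$ and $|\nabla\psi_j|\le2\partial_{x_1}\psi_j$. For $0\le f\in\FL$, integration by parts and \eqref{cov} give
$$
\lim_{j\to\infty}\int f\,\partial_{x_1}\psi_j\,d\gamma=\int_V(x_1f-\partial_{x_1}f)\,d\gamma\le B\|f\|_{1,1,V}
$$
with $B\ge1$ independent of $f$. Therefore,
$$
\int_Vf(1-U_t)\,d\gamma=\int_{X\setminus V}T_t(f\one_V)\,d\gamma
\le\lim_{j\to\infty}\|T_t(f\psi_j)-f\psi_j\|_1\le CB\sqrt t\,\|f\|_{1,1,V},
$$
which implies \eqref{D} for small $t$. On the other hand, the points $x\in V$ with $x_n-x_1>n-t$ for $2\le n\le m$ form a set of positive measure. On this set
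$$
U_t\le\gamma\bigl(z\colon z_n-z_1<(m+1)t/r_t,\ 2\le n\le m\bigr),
$$
and the right-hand side tends to $1/m$ as $t\to0$. Thus the essential infimum of $U_t$ on $V$ tends to zero.
\end{example}

The counterexample in \cite{BPS} is built from narrow corners far from the origin. The density condition turns this mechanism into a general test.

\begin{lemma}\label{test}
Suppose that there are unit vectors $h_n\in H$, numbers $b_n\to\infty$, $d_n\in[1/b_n,b_n/2]$ and a constant $B$ such that

{\rm(a)} $\gamma(V\cap\{\widehat{h_n}>b_n-d_n\})\ge\exp(-b_n^2/2-Bb_nd_n)${\rm;}

{\rm(b)} for every $\eta>0$ and $t=\eta^2/b_n^2$, the supremum of $U_t$ on $V\cap\{\widehat{h_n}>b_n-2d_n\}$ tends to zero as $n\to\infty$.

\noindent
Then $V$ does not have the extension property.
\end{lemma}
\begin{proof}
Suppose that \eqref{D} holds. Omitting the index $n$, put $s=b-2d$, $\beta=b/(4C_0\eta)$ and
$$
f=\exp\bigl(\beta\min((\widehat h-s)^+,d)\bigr)-1 .
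$$
Then $|\nabla f|\le\beta(f+\one_{\{\widehat h>s\}})$. By (b) and \eqref{D}, for large $n$ we have
$\|f\|_{1,V}\le(2\beta)^{-1}\|\nabla f\|_{1,V}$. Hence
$\|f\|_{1,V}\le\gamma(\widehat h>s)\le\exp(-b^2/2+2bd)$. Together with (a) this gives
$e^{\beta d}-1\le e^{(B+2)bd}$. As $bd\ge1$, this is impossible for small~$\eta$.
\end{proof}

\begin{theorem}\label{balls}
In each of the following cases, for every $p\in[1,\infty)$, some function in $W^{p,1}(V,\gamma)$ has no extension in $W^{p,1}(\gamma)${\rm:}

{\rm(1)} $V$ is the open unit ball of $C[0,1]$ and $\gamma$ is the Wiener measure{\rm;}

{\rm(2)} $V$ is the open unit ball of $l^q$, $1\le q<2$, and $\gamma$ is the law of $(2^{-i}x_i)_{i\ge1}$, where the $x_i$ are independent standard Gaussian variables.
\end{theorem}
\begin{proof}
By Theorem~\ref{main} it suffices to check the hypotheses of Lemma~\ref{test} for large $n$. In both cases we write $y=e^{-t}x+r_tz$, where $z$ has law $\gamma$, so that $U_t(x)$ is the probability that $y\in V$.

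(1) Let $\tau=1/n$, $\alpha=\tau^{3/4}$ and
$$
\widehat h(x)=\frac{x(1)-x(1-\tau)}{\sqrt\tau},\qquad b=\frac2{\sqrt\tau},\qquad d=\frac{4\alpha}{\sqrt\tau}.
$$
Consider the paths in $V$ with $x(1-\tau)\in(-1+\alpha,-1+2\alpha)$ and $x(1)\in(1-2\alpha,1-\alpha)$. They satisfy $\widehat h>b-d$. At time $1-\tau\ge1/2$, Brownian motion killed on leaving $(-1,1)$ has a density at least $c(1-|u|)$ at the point $u$, with an absolute $c>0$, as is seen from its eigenfunction expansion. The free transition density between the two intervals in time $\tau$ is at least $(2\pi\tau)^{-1/2}e^{-2/\tau}$. By the reflection principle, the corresponding bridge leaves $(-1,1)$ with probability at most $2e^{-2\alpha/\tau}\to0$. So for large $n$ these paths have measure at least $c\alpha^3e^{-b^2/2}$. Since $bd=8\tau^{-1/4}$, we obtain~(a).

Let $x\in V$, $x(1)-x(1-\tau)>2-8\alpha$ and $t=\eta^2\tau/4$. Both $t$ and $r_t\sqrt\tau$ are $o(\alpha)$. Hence $y(1)-y(1-\tau)>2-9\alpha$ with probability tending to $1$ uniformly in $x$. In this event $y\in V$ implies $1-9\alpha<y(1)<1$. The latter has probability at most $9\alpha/r_t\to0$, which proves~(b).

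(2) We use the coordinates $x_i$, so that $V=\{\sum|2^{-i}x_i|^q<1\}$. Let
$\widehat h(x)=x_n$, $b=2^n$, $\alpha=n^24^{-n}$ and $d=\alpha b$; then $bd=n^2$. The set $V$ contains all points with $b-d<x_n<b-d/2$ and $|x_i|\le2^{i/2}\alpha/6$ for $i\ne n$. These points form a product set of measure at least $\exp(-b^2/2-Cn^2)$, which gives~(a).

Let $x\in V$, $2^{-n}x_n>1-2\alpha$ and $t=\eta^24^{-n}$. Both $t$ and $2^{-n}r_t$ are $o(\alpha)$, so $2^{-n}y_n>1-3\alpha$ with probability tending to $1$ uniformly in $x$. In this event $y\in V$ implies $|y_1/2|^q\le6\alpha$. The latter has probability at most $C\alpha^{1/q}/r_t$, which tends to zero because $q<2$.
\end{proof}

By Proposition~\ref{smoothball} and Theorem~\ref{balls}, for the measure in (2) the unit ball of $l^q$, $1\le q<\infty$, has the extension property precisely when $q\ge2$.

The extension constructed for $p=1$ depends on $f$ nonlinearly, and we do not know whether it can always be chosen linear. Our results also leave open the corresponding question for Sobolev classes of higher order.

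\end{document}
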